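# A computational threshold for misspecified binary tree models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation in a Bayesian network on a known binary tree with $n$ observed leaves and hidden inner nodes, all of them binary. The sampled distribution is arbitrary and lies at Kullback–Leibler divergence $D$ from the model. With unlimited computation it can be estimated to total variation error $O(\sqrt D)$. We give a polynomial time estimator whose error is $h^3\sqrt{nD}$ up to a logarithmic factor, where $h$ is the height of the tree. No condition on the parameters is needed. We also prove that, on every tree, no polynomial statistical query algorithm improves the exponent of $n$. For trees of height $n^{o(1)}$, such algorithms therefore have a threshold at $D=n^{-1}$. If sparse noisy parities are hard to learn, a polynomial loss is unavoidable for every polynomial time estimator whose output can be evaluated.

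**Keywords:** general Markov model, hidden variables, misspecification, robust estimation, statistical queries.

## 1. Introduction

Bayesian networks on trees with hidden inner nodes include phylogenetic models, hierarchical latent class models and hidden Markov chains. For binary variables, Zwiernik and Smith [1] determined the equations and inequalities that define the model, and Allman, Rhodes and Taylor [2] treated more states. Zwiernik and Smith stressed that real data seldom satisfy the constraints and that inference becomes unstable when the tree holds only approximately. They named efficient inference on large trees as the next problem. Here we ask how wrong the model can be before efficient estimation becomes impossible.

When the model is exactly right, Cryan, Goldberg and Goldberg [3] showed that the distribution can be estimated in polynomial time. Mossel and Roch [4] treated more states under nondegeneracy conditions, and showed that without such conditions larger state spaces encode noisy parities. For the symmetric binary submodel on a known tree, Dagan et al. [5] reach error $\zeta$ with $O(n^4\zeta^{-2}\log n)$ observations. An estimator that uses $N$ observations cannot notice a divergence much smaller than $1/N$, so their result gives error of order $n^2\sqrt{D\log n}$ at divergence $D$ from that submodel.

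For neighbouring models, misspecification is much cheaper. Without hidden nodes the likelihood is maximized in closed form [6]. Product distributions, and fully observed networks under balance conditions, have efficient robust estimators whose error does not grow with the dimension [7, 8]. The computational lower bounds of [9, 10] for Gaussian means, product distributions and high temperature Ising models exhibit only logarithmic losses in accuracy. The hardness of maximum likelihood phylogeny [11] concerns the choice of the tree for worst-case data. One might therefore expect a known binary tree to tolerate a small constant amount of misspecification. The next example shows what goes wrong.

**Example 1.1.** Take $m$ independent groups of leaves, each with a hidden switch that is on with probability $\alpha\approx 1/m$. The leaves are independent Bernoulli$(q)$ variables with $q^k=\alpha$, except that an active switch forces $k$ particular leaves of its group to equal 1. This tree model is at constant distance from independence, and the $k$ leaves are easily found from their covariances.

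Now delete all interactions of order less than $d$ in each group. This costs a divergence of at most about $\alpha^2q^{-d}$ per group, hence $m^{-1+d/k}$ in total. The new distribution is still far from independence, but no margin of order less than $d$ reveals the $k$ leaves. If $k\gg d\gg1$, a misspecification close to $1/m$ hides a constant part of the distribution.

We prove that on trees of small height this example is extremal. For height $n^{o(1)}$ and divergence $D\le n^{-a}$, the situation is as follows.

| Estimator | Total variation error |
|---|---|
| Polynomial sample, unlimited computation | $O(n^{-a/2})$ |
| Best polynomial statistical query algorithm, $a>1$ | $n^{(1-a)/2+o(1)}$ |
| Any polynomial statistical query algorithm, $0<a<1$ | bounded away from zero |

The first line is classical. The other two are the results of this paper.

Section 2 fixes notation and gives two lemmas on binary tree processes. Section 3 contains the lower bounds, and Section 4 the estimator and the main theorem. Section 5 applies them to the complete binary tree. Full proofs are in the appendices.

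## 2. Tree models and percolation

Let $T$ be a rooted tree with $n\ge2$ leaves and height $h$, in which each inner node has a left and a right child. A trivalent tree is put in this form by subdividing an edge. We write $u\preceq v$ if $u$ is $v$ or a descendant of $v$, and $u\prec v$ if also $u\ne v$. The sibling of $v$ is $v'$, and $n_v$ is the number of leaves $i\preceq v$.

A Markov process on $T$ is a law
$$P(y)=P(y_{\rm root})\prod_{v\ne{\rm root}}P(y_v\mid y_{{\rm pa}(v)}),\qquad y_v\in\{0,1\}.$$
Let $X$ be the vector of leaf variables and $X_v$ its part below $v$. The *general Markov model* $\mathcal M_T$ is the set of resulting laws of $X$. For any distribution $Q$ on $\{0,1\}^n$ put
$$D_T(Q)=\min_{P\in\mathcal M_T}{\rm KL}(Q\,\|\,P).$$
This is the expected log-likelihood per observation that the tree model loses against the saturated model.

We write ${\rm TV}$ for total variation distance and $H(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_2$ for Hellinger distance. We use ${\rm TV}\le H$, $H^2\le{\rm KL}$, $H^2\le2\,{\rm TV}$, and the Cauchy–Schwarz bound
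$$|\mathbb E_\mu f-\mathbb E_\nu f|\le H(\mu,\nu)\Big(\sqrt{\mathbb E_\mu f^2}+\sqrt{\mathbb E_\nu f^2}\Big).\tag{1}$$
The letter $C$ denotes absolute constants, and $\lesssim$ means inequality up to such a constant.

**Definition 2.1** ([12, 13]). A *statistical query* of tolerance $\tau$ is a function $\varphi:\{0,1\}^n\to[-1,1]$. A valid answer is any number within $\tau$ of $\mathbb E_Q\varphi$. A statistical query algorithm sees $Q$ only through adaptively chosen queries. It is *polynomial* if the number of queries and $1/\tau$ are polynomially bounded.

Moment methods, spectral methods and EM iterations can be expressed in this form. By Hoeffding's inequality, polynomially many observations answer all queries of a polynomial algorithm with probability at least $1-e^{-n}$.

**Remark 2.2.** Rounding the parameters gives a $\zeta/10$-net of $\mathcal M_T$ in total variation with $\exp O(n\log(n/\zeta))$ elements. With high probability, the minimum distance estimate over this net [14, Chapter 6] has error at most $3\sqrt{D_T(Q)/2}+\zeta$ from $O(n\zeta^{-2}\log(n/\zeta))$ observations. The losses found below are therefore computational.

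For a Markov process put $\pi_v=\mathbb EY_v$ and $\sigma_v^2=\pi_v(1-\pi_v)$. For $v$ with parent $w$ define
$$\eta_v=P(Y_v=1\mid Y_w=1)-P(Y_v=1\mid Y_w=0),\qquad \beta_v=\eta_v\sigma_w^2/\sigma_v^2,$$
with $\beta_v=0$ if $\sigma_v=0$. These are the regression coefficients along the edge in its two directions, and both lie in $[-1,1]$. The innovation $I_v=Y_v-\mathbb E[Y_v\mid Y_w]$ satisfies
$$Y_v-\pi_v=\eta_v(Y_w-\pi_w)+I_v.\tag{2}$$

Positivity of the transition probabilities, which is the source of the inequalities in [1], also gives a standard percolation representation. Attach independent uniform variables $\Theta_v$ to the edges and set $Y_v=1$ if $\Theta_v\le P(Y_v=1\mid Y_w)$. Each edge then carries a random map $\{0,1\}\to\{0,1\}$. Call the edge *open* if its map is not constant. This has probability $|\eta_v|$.

The *branch* of $v$ consists of the edge $(w,v)$ and all edges below $v$. Let $O_v$ be the event that an open path in this branch joins $w$ to a leaf, and put $p_v=P(O_v)$. Outside $O_v$, the maps of the branch determine $X_v$. Hence
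$${\rm TV}\big(P(X_v\mid Y_w=0),P(X_v\mid Y_w=1)\big)\le p_v.\tag{3}$$

A linear function of the leaves captures this information up to a factor $\sqrt{n_v}$. The construction is in the spirit of the flow estimators of Evans, Kenyon, Peres and Schulman [15].

**Lemma 2.3.** *Let $v$ have parent $w$. There is an affine function $F$ of $X_v$, with linear coefficients in $[-1,1]$, such that*
$$\mathbb E[F\mid Y_w]=p_v(Y_w-\pi_w),\qquad \mathbb E\exp\big(F^2/(2n_v)\big)\le\sqrt2 .$$

The second lemma measures the effect of replacing an observation by a summary.

**Lemma 2.4.** *Let $A$ and $B$ be finite random variables that are independent given a binary $Y$, and let $S$ be a function of $A$. Let $\tau$ be the total variation distance between the two conditional laws of $B$ given $Y$. Put $R=\mathbb E[Y\mid A]-\mathbb E[Y\mid S]$. Then*

(a) $\big\|\mathbb E[Y\mid A,B]-\mathbb E[Y\mid S,B]-R\big\|_1\le2\tau\|R\|_1$;

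(b) $\mathbb E\,{\rm TV}\big(P(A\mid S,B),P(A\mid S)\big)=\tau\|R\|_1$.

Both lemmas are proved in Appendix A.

## 3. Computational limits of inference under misspecification

We first make Example 1.1 precise. Take integers $2\le d\le k\le B\le n/2$, put $m=\lfloor n/(2B)\rfloor$, and let
$$0<q\le2^{-k-1},\qquad 0<\alpha\le q^k,\qquad mq^k\le1/4.\tag{4}$$
Let $Q_0$ make the leaves independent Bernoulli$(q)$. Given $m$ disjoint blocks $x^{(1)},\dots,x^{(m)}$ of $B$ leaves and a set $J\subseteq[B]$ of size $k$, define
$$Q_J(x)=Q_0(x)\prod_{j=1}^m\Big(1+\alpha\sum_{I\subseteq J,\ |I|\ge d}\psi_I(x^{(j)})\Big),\qquad \psi_I(x)=\prod_{i\in I}\Big(\frac{x_i}q-1\Big).$$

**Lemma 3.1.** *For every $T$ the blocks can be chosen in polynomial time so that each $Q_J$ is a probability distribution and the following hold.*

(i) $D_T(Q_J)\le2^{k+1}m\alpha^2q^{1-d}$.

(ii) *The functions $f_J=Q_J/Q_0-1$ have norm at most 1 in $L^2(Q_0)$, and $f_J\perp f_{J'}$ if $|J\cap J'|<d$.*

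(iii) *${\rm TV}(Q_J,Q_0)\ge3m\alpha/8$. The same bound holds for ${\rm TV}(Q_J,Q_{J'})$ if $|J\cap J'|<d$.*

The first lower bound is unconditional and allows any form of output.

**Theorem 3.2.** *Fix $a>0$, $0<\gamma<1/2$ and $c\ge1$. Let $n$ be large enough and let $T$ be any binary tree with $n$ leaves. Consider a randomized algorithm that makes at most $n^c$ queries of tolerance $n^{-c}$ and returns a distribution $\hat P$. There is a distribution $Q$ with $D_T(Q)\le n^{-a}$, together with valid answers, such that with probability at least $1-1/n$*
$${\rm TV}(\hat P,Q)>\tfrac1{25}\min\{1,\ n^{(1-a)/2-\gamma}\}.$$

*Sketch of the proof.* Graphs of polynomials give many sets $J$ with small intersections. By Bessel's inequality, each query separates few of the $Q_J$ from $Q_0$. The details are in Appendix A. The orthogonality argument is standard [13], as is hiding a moment-matching distribution on unknown coordinates [10]. The polynomial loss comes from combining many rare hidden events: their probabilities add, whereas hiding one of them costs a divergence of only about the square of its probability. ∎

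To treat algorithms outside Definition 2.1 we use a common hardness assumption.

**Assumption 3.3** (sparse noisy parity). For every $c$ there is a $k$ such that no randomized algorithm running in time $O(B^c)$ does the following for all large $B$. Given independent draws $s\in\{-1,1\}^B$, it decides with probability at least $2/3$ whether their law is uniform or equals $2^{-B}(1+\frac12\prod_{i\in J}s_i)$ for an unknown set $J$ of size $k$.

The usual labelled problem with noise rate $1/4$ is a special case, obtained by treating the label as a coordinate. See [16] for algorithms and [17] for a use of this assumption in hidden variable models.

**Theorem 3.4.** *Suppose Assumption 3.3 holds, and let $T_n$ be binary trees with $n$ leaves, computable in time polynomial in $n$. Consider any polynomial time estimator that receives observations from $Q$ and returns a circuit evaluating a probability mass function $\hat P$. There is $\kappa>0$ such that, for infinitely many $n$, some $Q$ with $D_{T_n}(Q)\le n^{-\kappa}$ gives ${\rm TV}(\hat P,Q)>1/100$ with probability greater than $1/4$.*

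The proof is in Appendix A. By Pinsker's inequality, both theorems also apply to contamination in total variation. In particular, for every $\gamma>0$, a contamination of size $n^{-1/2+\gamma}$ forces constant error on every polynomial statistical query algorithm. The theorems cover caterpillar trees, which correspond to two-state hidden Markov chains with position dependent parameters.

## 4. An explicit estimator

The estimator works from the leaves to the root. It summarizes each $X_v$ by a statistic $S_v$ with few values, merging values that predict the remaining leaves in nearly the same way.

Fix $\xi\le1/10$ with $1/\xi$ an integer, and put $M=\xi^{-1}\lceil\log(2/\xi)\rceil$. Let $X_v^-$ and $X_v^+$ be the vectors of leaves to the left and to the right of the subtree at $v$. At a leaf set $S_v=X_v$.

At an inner node $v$ with children $u,u'$, put $Z_v=(S_u,S_{u'})$. Let $N_v$ be the number of its values, and let $\hat Q_v$ be an estimate of its law. At the root $S_v$ is constant. At the other inner nodes it is defined as follows.

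1. Call a value $z$ *heavy* if $\hat Q_v(z)\ge\xi/N_v$.
2. For each sign and each pair of heavy values $z,z'$, estimate the conditional means $\mu_z,\mu_{z'}$ and covariance matrices $\Sigma_z,\Sigma_{z'}$ of $X_v^\pm$. From the estimates compute the regularized Fisher discriminant $b$, which maximizes $b^\top(\mu_z-\mu_{z'})$ subject to $b^\top({\rm Id}+\Sigma_z+\Sigma_{z'})b\le1$. Round $b^\top X_v^\pm$ to a multiple of $\xi$. Let $\Phi$ be the list of functions obtained.
3. For heavy $z,z'$, let $\rho(z,z')$ be the maximum over $\varphi\in\Phi$ of the Hellinger distance between the estimated laws of $\varphi$ given $z$ and given $z'$. This is a pseudometric.
4. Choose a set $\mathcal C$ of at most $M$ heavy centres greedily, each time adding the value that most reduces
$${\rm cost}(\mathcal C)=\sum_{z\ {\rm heavy}}\hat Q_v(z)\min_{z'\in\mathcal C}\rho(z,z')^2,$$
where an empty minimum equals 2. Let $S_v$ be a nearest centre if $Z_v$ is heavy, and one extra symbol otherwise.

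The estimate $\hat P$ is generated from the root downwards: given $S_v$, draw $Z_v$ from $\hat Q_v(\,\cdot\mid S_v)$. Conditioning on a null value is defined arbitrarily within its fibre. Thus $\hat P$ is a hidden variable model on $T$ with at most $(M+1)^2$ states per node. It can be sampled and evaluated in polynomial time.

We have $N_v\le(M+1)^2$ and $|\Phi|\le2N_v^2$, and each $\varphi$ takes $O(\sqrt n/\xi)$ values. We condition only on heavy values. Hence all the quantities above can be estimated to accuracy $(\xi/n)^{C_0}$, for any fixed $C_0$, by a statistical query algorithm whose running time and inverse tolerance are polynomial in $n/\xi$. We take $C_0$ to be a sufficiently large absolute constant.

**Theorem 4.1.** *Let $0<\zeta<1/2$, and take $\xi$ to be a sufficiently small constant multiple of $(\zeta/n)^{10}$. The estimator runs in time polynomial in $n/\zeta$. For every distribution $Q$ on $\{0,1\}^n$ and all valid answers,*
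$${\rm TV}(\hat P,Q)\le Ch^3\sqrt{n\,D_T(Q)\log(n/\zeta)}+\zeta .$$

*Sketch of the proof.* The chain rule divides the divergence among the nodes. By Lemma 2.3, the linear discriminants see the information in a sibling subtree up to the square root of its size. Adding the resulting errors node by node would lose a further factor $\sqrt n$. We avoid this with the percolation representation. Errors that pass weakly informative siblings are nearly orthogonal, so they add in squares. An error that meets an informative sibling is paid for once and does not travel further. Appendix B gives the full argument. ∎

The estimator does not need to know $D_T(Q)$. Taking $\zeta=n^{-a}$ and comparing with Theorem 3.2 gives the threshold.

**Corollary 4.2.** *Fix $a>0$ and consider trees of height $n^{o(1)}$. Over all $Q$ with $D_T(Q)\le n^{-a}$, the optimal exponent of $n$ in the error of a polynomial statistical query algorithm is $\min\{0,(1-a)/2\}$. The error can be made to tend to zero in polynomial time if $a>1$. No polynomial statistical query algorithm achieves this if $a<1$.*

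## 5. Example: The complete binary tree

Let $n=2^h$. If $D_T(Q)\le n^{-1.2}$, Theorem 4.1 gives error $O(n^{-0.1}\log^{3.5}n)$, and Theorem 3.2 shows that the exponent $0.1$ is optimal. If $D_T(Q)\le n^{-0.8}$, then $Q$ is within $n^{-0.4}$ of the model in total variation, and exhaustive search attains error of that order. Yet every polynomial statistical query algorithm has error above $1/25$ on some such $Q$.

For the hard distributions, all margins of order two and three equal those of $Q_0$. They therefore satisfy all the inequality constraints in the main theorem of [1], which involve only these margins. A diagnostic based on pairs and triples reports full independence, although the distribution is at constant distance from $Q_0$.

## 6. Discussion

A divergence of order $1/n$ is a natural barrier for binary tree models. The obstruction comes from hidden probabilities near zero, that is, from the neighbourhood of the boundary whose inferential importance was emphasized in [1]. The height condition in Corollary 4.2 covers balanced trees and, with probability tending to one, Yule trees, whose height is $O(\log n)$ [18].

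Several limitations remain. The lower bounds hold on every tree, but the upper bound matches them only for height $n^{o(1)}$, so the exact exponent for hidden Markov chains is open. The estimator requires the tree, uses more than two hidden states, and has a running time of high degree. Theorem 4.1 measures misspecification by divergence and does not cover arbitrary contamination in total variation. Finally, Theorem 3.4 gives a polynomial loss but not the sharp exponent.

## Appendix A: Proofs

**Proof of Lemma 2.3.** For $i\preceq u$ let $\eta_{u,i}$ be the product of the coefficients $\eta$ along the path from $u$ to $i$. Let $\omega_i$ be the probability that $i$ is the leftmost leaf below $v$ joined to $w$ by an open path. Then $\sum_i\omega_i=p_v$, and $\sum_{i\preceq u}\omega_i\le|\eta_{w,u}|$ for every $u\preceq v$. Put
$$F=\sum_{i:\ \omega_i>0}\frac{\omega_i}{\eta_{w,i}}(X_i-\pi_i).$$
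Its linear coefficients lie in $[-1,1]$. Iterating (2) gives
$$F=p_v(Y_w-\pi_w)+\sum_{u\preceq v}\lambda_uI_u,\qquad \lambda_u=\frac{\sum_{i\preceq u}\omega_i}{\eta_{w,u}}\in[-1,1],$$
where $0/0=0$. This proves the first claim.

Ordered from the top down, the $2n_v$ terms are martingale differences, each with conditional range at most 1. Hoeffding's lemma gives $\mathbb Ee^{sF}\le e^{s^2n_v/4}$. If $g$ is an independent standard normal variable, then
$$\mathbb Ee^{F^2/(2n_v)}=\mathbb Ee^{gF/\sqrt{n_v}}\le\mathbb Ee^{g^2/4}=\sqrt2.\qquad∎$$

**Proof of Lemma 2.4.** Let $\nu_0,\nu_1$ be the conditional laws of $B$, and put $\nu_t=(1-t)\nu_0+t\nu_1$. Fix a value of $A$, and write $t=\mathbb E[Y\mid A]$ and $\bar t=\mathbb E[Y\mid S]$. Then $B$ has conditional law $\nu_t$, and Bayes' rule gives
$$\mathbb E[Y\mid A,B]-\mathbb E[Y\mid S,B]=\frac{t\nu_1}{\nu_t}-\frac{\bar t\nu_1}{\nu_{\bar t}}=R\,\frac{\nu_0\nu_1}{\nu_t\nu_{\bar t}} .$$
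The conditional mean of the absolute error in (a) is therefore $|R|\sum|\nu_0\nu_1/\nu_{\bar t}-\nu_t|$, summed over the support of $\nu_t$. Both terms inside the absolute value lie between $\nu_0$ and $\nu_1$, so the sum is at most $2\tau$.

The left side of (b) equals $\frac12\sum_{a,b}P(a)\,|P(b\mid a)-P(b\mid S(a))|$. Since $\nu_t-\nu_{\bar t}=R(\nu_1-\nu_0)$, this is $\tau\|R\|_1$. ∎

**Proof of Lemma 3.1.** Choose a lowest node with at least $B$ remaining leaves below it, and remove what remains of its subtree. This removes fewer than $2B$ leaves, so it can be done $m$ times. We obtain $m$ disjoint connected parts and select $B$ leaves in each.

In each part make all inner variables equal to one Bernoulli$(\alpha)$ variable, independently across parts. When it equals 1, set the leaves indexed by $J$ to 1. Let all other leaf values be independent Bernoulli$(q)$. This defines $P_J\in\mathcal M_T$. Its density with respect to $Q_0$ in one block is
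$$1-\alpha+\alpha\prod_{i\in J}\frac{x_i}q=1+\alpha\sum_{\emptyset\ne I\subseteq J}\psi_I\ \ge\ \frac12 .$$
The block density of $Q_J$ is obtained by subtracting $\alpha\sum_{I\subseteq J,\,1\le|I|<d}\psi_I$. This has absolute value at most $2^k\alpha q^{1-d}\le2^kq\le1/2$, so $Q_J\ge0$.

Under $Q_0$ the functions $\psi_I$ are orthogonal, with $\|\psi_I\|^2=(1/q-1)^{|I|}$. Hence $Q_J$ has total mass 1, and the $\chi^2$ divergence of $Q_J$ from $P_J$ in one block is at most $2\alpha^2\,2^kq^{1-d}$. Since ${\rm KL}\le\chi^2$ and KL adds over blocks, (i) follows.

Orthogonality also gives
$$\langle f_J,f_{J'}\rangle=\Big(1+\alpha^2\sum_{I\subseteq J\cap J',\ |I|\ge d}(1/q-1)^{|I|}\Big)^m-1 .$$
This vanishes if $|J\cap J'|<d$. For $J=J'$ it is at most $(1+\alpha^2q^{-k})^m-1\le e^{1/4}-1$. This proves (ii).

For (iii), consider the event that a given block equals 1 throughout $J$. Its indicator is $q^k\sum_{I\subseteq J}\psi_I$, so it has probability $q^k$ under $Q_0$ and under $Q_{J'}$. Under $Q_J$ its probability is at least $q^k+g$, where $g=\alpha(1-q)^k\ge3\alpha/4$. The probabilities that it occurs in no block differ by at least
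$$(1-q^k)^m-(1-q^k-g)^m\ge mg(1-2q^k)^m\ge mg/2.\qquad∎$$

**Proof of Theorem 3.2.** Put $\lambda=\min\{1,n^{(1-a)/2-\gamma}\}$. Fix integers $d\ge2(3c+2)/\gamma$ and $k\ge2d(1+a)/\gamma$. Take a prime $N\in[n^{\gamma/2},2n^{\gamma/2}]$, and set $B=kN$ and $\alpha=q^k=\lambda/(4m)$. For large $n$, condition (4) holds, $N\ge k$, $m\ge n^{1-\gamma}$ and $\alpha\ge n^{-1-a}$. By Lemma 3.1(i),
$$D_T(Q_J)\le2^k\lambda^2m^{-1}\alpha^{-d/k}\le2^kn^{-a-\gamma/2}\le n^{-a}.$$

Identify $[B]$ with $[k]\times\mathbb F_N$. Let $J$ range over the graphs on $[k]$ of polynomials over $\mathbb F_N$ of degree less than $d$. There are $N^d\ge n^{3c+2}$ such sets, and any two meet in fewer than $d$ points. By Lemma 3.1(ii) and Bessel's inequality, every query $\varphi$ satisfies
$$\sum_J(\mathbb E_{Q_J}\varphi-\mathbb E_{Q_0}\varphi)^2\le1.$$
So $\mathbb E_{Q_0}\varphi$ is a valid answer for all but $n^{2c}$ sets $J$.

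Give this answer whenever it is valid, and the true expectation otherwise. Fix the random choices of the algorithm. For all but $n^{3c}$ sets $J$, it returns the same $\hat P$ as it does for $Q_0$. By Lemma 3.1(iii) the $Q_J$ are at least $3\lambda/32$ apart, so this $\hat P$ is within $\lambda/25$ of at most one of them. The algorithm thus succeeds for at most a fraction $(n^{3c}+1)/n^{3c+2}\le1/n$ of the sets. Averaging over its random choices gives the required $J$. ∎

**Proof of Theorem 3.4.** Suppose the conclusion fails for every $\kappa>0$. Fix $k\ge2$. For large $B$ put $n=2B^2$, so that $m=B$, and take $d=k$. Choose a dyadic rational $q$ with $O(\log B)$ digits and $1/5\le mq^k\le1/4$. Put $\alpha=\frac12(q/(1-q))^k$. Then (4) holds, and for large $B$ Lemma 3.1 gives
$$D_{T_n}(Q_J)\le2^kq\le n^{-1/(3k)},\qquad{\rm TV}(Q_J,Q_0)\ge3/80 .$$

Given $s\in\{-1,1\}^B$, set $x_i=1$ with probability $q(1+s_i)$, independently over $i$. If $s$ is uniform, the $x_i$ are independent Bernoulli$(q)$ and $\mathbb E[s_i\mid x_i]=(x_i-q)/(1-q)$. Consequently the density $1+\frac12\prod_{i\in J}s_i$ is mapped to $1+\alpha\psi_J$. Use $m$ draws for the $m$ blocks and fill the other leaves with independent Bernoulli$(q)$ variables. This produces an observation from $Q_0$ in the uniform case and from $Q_J$ otherwise.

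Run the estimator on such observations and let $E=\{x:\hat P(x)>Q_0(x)\}$. In the second case, with probability at least $3/4$ we have ${\rm TV}(\hat P,Q_J)\le1/100$, and then
$$Q_J(E)-Q_0(E)\ge3/80-2/100>1/100 .$$
In the first case, a fresh observation lies in $E$ with probability exactly $Q_0(E)$. A constant number of fresh observations and of simulated draws from $Q_0$ therefore distinguishes the cases, with overall success probability at least $2/3$. The running time is $O(B^c)$ with $c$ independent of $k$. This contradicts Assumption 3.3. ∎

## Appendix B: The proof of the main theorem

Fix valid answers to all queries, so that the $S_v$ are fixed functions of $X$. Put
$$D=D_T(Q),\qquad\varepsilon^2=D+n\xi,\qquad\Lambda=\log(2/\xi).$$

Let $P_0$ be a Markov process attaining $D$. Extend $Q$ to all nodes by $Q(y)=Q(x)P_0(y\mid x)$. The full laws still satisfy ${\rm KL}(Q\|P_0)=D$. Let $P$ be the Markov process with the same edge marginals as this extension. It maximizes $\mathbb E_Q\log P(Y)$ among Markov processes [6], so ${\rm KL}(Q\|P)\le D$. Expectations and norms refer to $P$ unless another law is named.

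For an inner node $v$ let $Y_{\prec v}=(Y_u)_{u\prec v}$. Define laws of $(X_v^\pm,Y_v,Y_{\prec v})$ by
$$Q_v^\pm=Q(X_v^\pm,Y_v)\,P(Y_{\prec v}\mid Y_v).$$
Since $Y_v$ has the same law under $P$ and $Q$, the subtree at $v$ has its $P$-law under $Q_v^\pm$. Let $\delta_v^\pm$ be the divergence of the corresponding marginal of $Q$ from $Q_v^\pm$, and put $\delta_v=\delta_v^-+\delta_v^++\xi$. The proof consists of four lemmas and a final summation.

**Lemma B.1.** *We have $\delta_v\le2\varepsilon^2$ and $\sum_v\delta_v\le2h\varepsilon^2$.*

*Proof.* Fix a depth $j<h$. Reveal the nodes of depth at most $j$, and then the vectors $Y_{\prec v}$ for inner nodes $v$ of depth $j$, from left to right. Under $P$, the conditional law of each vector given the past is $P(Y_{\prec v}\mid Y_v)$. This past contains $(X_v^-,Y_v)$. By the chain rule and convexity of KL, the $\delta_v^-$ at depth $j$ sum to at most $D$. Reversing the order gives the same bound for the $\delta_v^+$. ∎

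The next lemma bounds the information lost in one merging step,
$$r_v=\mathbb E[Y_v\mid Z_v]-\mathbb E[Y_v\mid S_v].$$

**Lemma B.2.** *Let $v$ be an inner node other than the root, with $\sigma_v\ge\varepsilon$. Let $G$ be an affine function of $X_v^-$ or of $X_v^+$. Suppose that its linear part has Euclidean norm at most 1 and that $\mathbb E_Q(G^2-1)_+\le\varepsilon^2$. Put $t_v={\rm Cov}_Q(G,Y_v)/\sigma_v^2$. Then $r_v=r_v'+r_v''$ for functions of $Z_v$ satisfying*
$$\mathbb Er_v'=0,\qquad|t_v|\,\|r_v'\|_2\lesssim\sqrt{\delta_v},\qquad\|r_v''\|_1\lesssim\varepsilon^2 .$$

*Proof.* By the accuracy of the estimates, values that are not heavy have total $Q$-probability at most $2\xi$, and $\hat Q_v$ is within a factor 2 of $Q$ on heavy values.

*Step 1: the pseudometric.* For heavy $z,z'$, data processing gives
$$\rho(z,z')\le\max_\pm H\big(Q(X_v^\pm\mid z),Q(X_v^\pm\mid z')\big)+\xi.\tag{5}$$
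Conversely, if $\mathbb E_Q[G^2\mid z]\le2$ and $\mathbb E_Q[G^2\mid z']\le2$, then
$$\big|\mathbb E_Q[G\mid z]-\mathbb E_Q[G\mid z']\big|\lesssim\rho(z,z')+\xi.\tag{6}$$
To prove (6), let $\Delta$ be the maximum in step 2 of the estimator, computed with exact moments on the side containing $G$. The linear part of $G$ divided by $\sqrt5$ is feasible. So the left side of (6) is at most $\min(\sqrt5\Delta,2\sqrt2)$.

The matrix ${\rm Id}+\Sigma_z+\Sigma_{z'}$ has eigenvalues in $[1,n]$. Hence the computed $b$ has exact quadratic form at most 2 and exact objective at least $\Delta/2-\xi$. The resulting $\varphi$ has variance $O(1)$ given either value, and its two conditional means differ by some $g\ge\Delta/2-3\xi$. Applying (1) to $\varphi-\mathbb E_Q[\varphi\mid z]$ gives $|g|\le(\rho(z,z')+\xi)(C+|g|)$. Thus $\min(1,\Delta)\lesssim\rho(z,z')+\xi$, which proves (6).

*Step 2: the cost.* Put $\mu(z)=P(Y_v=1\mid z)$, and let
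$$e(z)=\max_\pm H\big(Q(X_v^\pm\mid z),Q_v^\pm(X_v^\pm\mid z)\big).$$
The chain rule gives $\mathbb E_Qe(Z_v)^2\le\delta_v$. Moreover,
$$Q_v^\pm(X_v^\pm\mid z)=(1-\mu(z))\,Q(X_v^\pm\mid Y_v=0)+\mu(z)\,Q(X_v^\pm\mid Y_v=1).\tag{7}$$
Sort the heavy values into $1/\xi$ bins of width $\xi$ according to $\mu(z)$. In each nonempty bin choose as centre a value minimizing $e$. By (5) and (7), each heavy $z$ is within $2e(z)+\sqrt{2\xi}+\xi$ of its centre. These centres have cost $K\lesssim\delta_v$.

The reduction in cost from adding a set of centres is at most the sum of the individual reductions. So each greedy step multiplies any excess over $K$ by at most $1-\xi$, as in [19]. After $M$ steps the cost is at most $K+\xi$. Writing $\rho(z)$ for the distance from $z$ to its greedy centre, we obtain
$$\sum_{z\ {\rm heavy}}Q(z)\big(e(z)+\rho(z)+\xi\big)^2\lesssim\delta_v.\tag{8}$$

*Step 3: the decomposition.* Call $z$ *good* if it is heavy, $\mathbb E_Q[G^2\mid z]\le2$ and $P(z)\le4Q(z)$. If the last condition fails, then $P(z)\le4(\sqrt{P(z)}-\sqrt{Q(z)})^2$, so such values have total $P$-probability at most $4\delta_v$. Values failing one of the first two conditions have total $Q$-probability at most $2\xi+\varepsilon^2$. Therefore $P(Z_v\text{ is not good})\lesssim\varepsilon^2$.

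Both values of $Y_v$ have probability at least $\sigma_v^2\ge\varepsilon^2$, so $\mathbb E_Q[G^2\mid Y_v]\le2$. For good $z$, (1) and (7) give
$$\big|\mathbb E_Q[G\mid z]-\mathbb E_Q[G\mid Y_v=0]-t_v\mu(z)\big|\le2\sqrt2\,e(z).$$
In each fibre $\{S_v=s\}$ containing good values, choose a good $z^*$ minimizing $e+\rho$, and put $\mu^*(s)=\mu(z^*)$. On other fibres put $\mu^*(s)=0$. By the last display, (6) and the triangle inequality, every good $z$ in the fibre satisfies
$$|t_v|\,|\mu(z)-\mu^*(s)|\lesssim e(z)+\rho(z)+\xi .$$

Split $f=\mu(Z_v)-\mu^*(S_v)$ as $f'+f''$, where $f'$ is its restriction to good values. By (8) and $P\le4Q$ on those values, $t_v^2\|f'\|_2^2\lesssim\delta_v$. Since $|f|\le1$, we have $\|f''\|_1\lesssim\varepsilon^2$. Finally $r_v=f-\mathbb E[f\mid S_v]$, so we may take $r_v'=f'-\mathbb E[f'\mid S_v]$ and $r_v''=f''-\mathbb E[f''\mid S_v]$. ∎

We now organize the accumulation of these losses. Put $\theta=1/(6h)$. Call a node $v$ other than the root *free* if $p_{v'}<\theta$, and *anchored* otherwise. For a leaf put $U_v=X_v$. For an inner node with children $u,u'$ put
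$$U_v=(V_u,V_{u'}),\qquad V_u=\begin{cases}U_u&\text{if $u$ is free},\\ S_u&\text{if $u$ is anchored}.\end{cases}$$
Thus $U_v$ lists the statistics at the first anchored nodes or leaves strictly below $v$, and it determines $Z_v$. Define
$$R_v=\mathbb E[Y_v\mid U_v]-\mathbb E[Y_v\mid S_v],\qquad\ell_v=p_{v'}\,|\beta_v|\,\|R_v\|_1 .$$
Both vanish at leaves. If $w$ is the parent of $v$, the Markov property gives
$$\mathbb E[Y_w\mid U_v]-\mathbb E[Y_w\mid S_v]=\beta_vR_v.\tag{9}$$

**Lemma B.3.** *We have*
$${\rm TV}(\hat P,Q)\le C\sqrt{nh}\,\varepsilon+\sum_{v\ {\rm free}}\ell_v+\sum_{v\ {\rm anchored}}\frac{\ell_v}{p_{v'}} .$$

*Proof.* The distance between two sequentially generated laws is at most the sum of the expected distances between their conditional laws, with expectations taken under either one of them. We apply this to two intermediate laws of $X$.

The law $P_1$ draws $U_{\rm root}$ from $P$. Going down the tree, it then draws $U_v$ from $P(U_v\mid S_v)$ at each anchored node. The law $P_2$ draws $Z_v$ from $P(Z_v\mid S_v)$ at every inner node. By induction, each variable drawn in either scheme has its $P$-marginal.

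When an anchored $v$ is reached in the first scheme, everything drawn so far is a function of $S_v$ and the leaves outside its subtree. Lemma 2.4(b) with $\tau\le1$, together with (9) and convexity, gives
$${\rm TV}(P(X),P_1)\le\sum_{v\ {\rm anchored}}|\beta_v|\|R_v\|_1 .$$

Let $a_v$ be the distance between the laws of $U_v$ under $P$ and $P_2$. It equals the expected distance between their conditional laws given $S_v$. For each free child $u$ of $v$, replace $P_2(U_u\mid S_u)$ by $P(U_u\mid S_u)$, at cost $a_u$. The resulting law of $U_v$ is
$$P(S_u,S_{u'})\,P(V_u\mid S_u)\,P(V_{u'}\mid S_{u'}).$$
By Lemma 2.4(b), (3) and (9), applied to one child at a time, its distance from $P(U_v)$ is at most the sum of $\ell_u$ over free children. Hence $a_v\le\sum_u(a_u+\ell_u)$, summed over free children $u$. Expanding this recursion from the root and from the anchored nodes counts each free node once, so
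$${\rm TV}(P_1,P_2)\le a_{\rm root}+\sum_{v\ {\rm anchored}}a_v\le\sum_{v\ {\rm free}}\ell_v .$$

Finally, by Lemma B.1,
$${\rm TV}(P_2,\hat P)\le2\sum_v{\rm TV}(P(Z_v),\hat Q_v)\lesssim\sum_v\sqrt{\delta_v}\lesssim\sqrt{nh}\,\varepsilon ,$$
and ${\rm TV}(Q,P)\le\varepsilon$. ∎

The last lemma shows that the local errors add in squares. For a node $c$ with parent $w$ put
$$A_c=\Big(n_{c'}\,\Lambda h\sum_{v\preceq w}\delta_v\Big)^{1/2},$$
where the sum runs over inner nodes.

**Lemma B.4.** *For every node $c$ other than the root,*
$$\ell_c\le CA_c+p_{c'}\Big(Cn_c\varepsilon^2+3\sum_{u\prec c,\ u\ {\rm free}}\ell_u\Big).$$

*Proof. Step 1: a test function.* Apply Lemma 2.3 to $c'$ and put $G=F/\sqrt{2n_{c'}\Lambda}$. Its linear part has norm at most 1. The function $f=\Lambda(G^2-1)_+$ satisfies $\mathbb Ee^f\le1+\sqrt2e^{-\Lambda}\le1+\xi$. Thus $\mathbb Ef\le\xi$, and the entropy inequality gives $\mathbb E_Qf\le D+\log\mathbb Ee^f\le D+\xi$. Hence
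$$\mathbb E_P(G^2-1)_+\le\varepsilon^2,\qquad\mathbb E_Q(G^2-1)_+\le\varepsilon^2.\tag{10}$$
For each $v\preceq c$, the vector $X_{c'}$ is contained in $X_v^-$ or in $X_v^+$. So Lemma B.2 applies with this same $G$ at every inner node $v\preceq c$ with $\sigma_v\ge\varepsilon$. Call these nodes *active*.

*Step 2: an approximation to $R_v$.* We work on the percolation space and define variables $W_v$, for $v\preceq c$, from the leaves upwards. Put $W_v=0$ if $v$ is not active. For active $v$ let
$$W_v^\circ=r_v'+\sum_u\beta_uW_u\,(1-\mathbf 1_{O_{u'}}).$$
Here and in Step 3, sums over $u$ without a stated range run over the free children of $v$. Put $W_v=W_v^\circ$ if $\|W_v^\circ\|_2\le\sigma_v$, and $W_v=R_v$ otherwise. Since $\|R_v\|_2\le\sigma_v$,
$$\|W_v\|_2\le\min(\sigma_v,\|W_v^\circ\|_2),\qquad\|R_v-W_v\|_1\le\|R_v-W_v^\circ\|_1.\tag{11}$$
By induction, $W_v$ is a function of $X_v$ and the maps below $v$. In particular $W_u$ and $R_u$ are independent of $O_{u'}$, and so $\mathbb EW_v=0$.

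Apply Lemma 2.4(a) to one child at a time, using (3) and (9). This gives
$$\Big\|R_v-r_v-\sum_u\beta_uR_u\Big\|_1\le2\sum_u\ell_u .$$
Independence gives $\|\beta_uR_u\mathbf 1_{O_{u'}}\|_1=\ell_u$. With Lemma B.2 and (11), we get for active $v$
$$\|R_v-W_v\|_1\le C\varepsilon^2+\sum_u\big(\|R_u-W_u\|_1+3\ell_u\big).$$
At the other inner nodes, $\|R_v-W_v\|_1=\|R_v\|_1\le4\sigma_v^2\le4\varepsilon^2$. Therefore
$$\|R_c-W_c\|_1\le Cn_c\varepsilon^2+3\sum_{u\prec c,\ u\ {\rm free}}\ell_u.\tag{12}$$

*Step 3: near orthogonality.* Suppose both children of an active node $v$ are free, so that $p_u,p_{u'}<\theta$. The variable $W_u(1-\mathbf 1_{O_u})$ depends only on the maps in the branch of $u$, and likewise for $u'$. These two variables are independent. Since $W_u$ and $W_{u'}$ have mean zero,
$$\big|\mathbb E[W_uW_{u'}(1-\mathbf 1_{O_u})(1-\mathbf 1_{O_{u'}})]\big|=\big|\mathbb E[W_u\mathbf 1_{O_u}]\,\mathbb E[W_{u'}\mathbf 1_{O_{u'}}]\big|\le\theta\|W_u\|_2\|W_{u'}\|_2 .$$
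It follows that, for any number of free children,
$$\|W_v\|_2\le\|r_v'\|_2+\Big((1+\theta)\sum_u\beta_u^2\|W_u\|_2^2\Big)^{1/2}.\tag{13}$$

Next let $u$ be an active child of an active node $v$. By (2),
$$t_u-t_v\beta_u=\mathbb E_Q[GI_u]/\sigma_u^2 .$$
Under the law $Q_v^\pm$ for the side containing $G$, the mean of $GI_u$ is zero. Under both this law and $Q$, the pair $(Y_v,Y_u)$ has its $P$-law and $G$ has its $Q$-law. Since $|I_u|\le1$, (10) shows that $G^2I_u^2$ has mean at most $\sigma_u^2+\varepsilon^2\le2\sigma_u^2$ under both. By (1) and (11),
$$|t_u-t_v\beta_u|\,\|W_u\|_2\lesssim\sqrt{\delta_v}.\tag{14}$$

Put $x_v=|t_v|\|W_v\|_2$ for active $v$, and $x_v=0$ otherwise. Lemma B.2, (13) and (14) give
$$x_v\le C\sqrt{\delta_v}+\Big((1+\theta)\sum_ux_u^2\Big)^{1/2},$$
and hence
$$x_v^2\le Ch\delta_v+(1+1/h)(1+\theta)\sum_ux_u^2 .$$
Since $((1+1/h)(1+\theta))^h\le e^2$, iteration yields
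$$x_c^2\lesssim h\sum_{v\preceq c}\delta_v.\tag{15}$$

*Step 4: conclusion.* If $c$ is not active, then $W_c=0$ and (12) proves the lemma. Otherwise let $w$ be its parent. By Lemma 2.3,
$$\frac{{\rm Cov}_P(G,Y_c)}{\sigma_c^2}=\frac{p_{c'}\beta_c}{\sqrt{2n_{c'}\Lambda}} .$$
The variable $G\,(Y_c-\pi_c)$ depends only on the subtree at $w$, where the divergence of $Q$ from $P$ is at most $\delta_w$. By (10), its second moment is at most $2\sigma_c^2$ under both laws. By (1), the displayed quantity differs from $t_c$ by at most $C\sqrt{\delta_w}/\sigma_c$. Using (11) and (15), we obtain
$$p_{c'}|\beta_c|\,\|W_c\|_2\lesssim\sqrt{n_{c'}\Lambda}\,\big(x_c+\sqrt{\delta_w}\big)\lesssim A_c .$$
Since $\|R_c\|_1\le\|W_c\|_2+\|R_c-W_c\|_1$, the lemma follows from (12). ∎

**Proof of Theorem 4.1.** We have $\sum_cn_c\le nh$, where $c$ ranges over nodes other than the root. Each $\delta_v$ appears in at most $2h$ of the $A_c$. By Cauchy–Schwarz and Lemma B.1,
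$$A:=\sum_cA_c\le2h^2\sqrt{n\Lambda}\,\varepsilon .$$

Let $L=\sum_{c\ {\rm free}}\ell_c$. Each node has at most $h$ strict ancestors, so summing Lemma B.4 over free nodes gives
$$L\le CA+\theta\,(Cnh\varepsilon^2+3hL).$$
Since $3h\theta=1/2$, we get $L\lesssim A+n\varepsilon^2$. For anchored nodes $1/p_{c'}\le6h$, so the same lemma gives
$$\sum_{c\ {\rm anchored}}\frac{\ell_c}{p_{c'}}\lesssim hA+hn\varepsilon^2+hL .$$
By Lemma B.3,
$${\rm TV}(\hat P,Q)\lesssim h^3\sqrt{n\Lambda}\,\varepsilon+hn\varepsilon^2 .$$
If $n\varepsilon^2\le1$, the first term dominates the second. If $n\varepsilon^2>1$, the first term exceeds the trivial bound 1. In either case,
$${\rm TV}(\hat P,Q)\lesssim h^3\sqrt{nD\Lambda}+h^3n\sqrt{\xi\Lambda}.$$
Since $h\le n$, the choice of $\xi$ makes the contribution of the last term at most $\zeta$, and $\Lambda\lesssim\log(n/\zeta)$. ∎

## References

1. P. Zwiernik and J. Q. Smith. Implicit inequality constraints in a binary tree model. *Electron. J. Stat.* 5 (2011), 1276–1312.
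2. E. S. Allman, J. A. Rhodes and A. Taylor. A semialgebraic description of the general Markov model on phylogenetic trees. *SIAM J. Discrete Math.* 28 (2014).
3. M. Cryan, L. A. Goldberg and P. W. Goldberg. Evolutionary trees can be learned in polynomial time in the two-state general Markov model. *SIAM J. Comput.* 31 (2001).
4. E. Mossel and S. Roch. Learning nonsingular phylogenies and hidden Markov models. *Ann. Appl. Probab.* 16 (2006).
5. Y. Dagan, C. Daskalakis, A.-V. Kandiros and D. Choo. Learning and testing latent-tree Ising models efficiently. *COLT* (2023). arXiv:2211.13291.
6. C. K. Chow and C. N. Liu. Approximating discrete probability distributions with dependence trees. *IEEE Trans. Inform. Theory* 14 (1968).
7. I. Diakonikolas, G. Kamath, D. Kane, J. Li, A. Moitra and A. Stewart. Robust estimators in high dimensions without the computational intractability. arXiv:1604.06443.
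8. Y. Cheng, I. Diakonikolas, D. Kane and A. Stewart. Robust learning of fixed-structure Bayesian networks. arXiv:1606.07384.
9. I. Diakonikolas, D. Kane and A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. arXiv:1611.03473.
10. I. Diakonikolas, D. Kane and Y. Sun. Optimal SQ lower bounds for robustly learning discrete product distributions and Ising models. arXiv:2206.04589.
11. S. Roch. A short proof that phylogenetic tree reconstruction by maximum likelihood is hard. *IEEE/ACM Trans. Comput. Biol. Bioinform.* 3 (2006).
12. M. Kearns. Efficient noise-tolerant learning from statistical queries. *J. ACM* 45 (1998).
13. V. Feldman, E. Grigorescu, L. Reyzin, S. Vempala and Y. Xiao. Statistical algorithms and a lower bound for detecting planted cliques. *J. ACM* 64 (2017).
14. L. Devroye and G. Lugosi. *Combinatorial Methods in Density Estimation.* Springer, 2001.
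15. W. Evans, C. Kenyon, Y. Peres and L. J. Schulman. Broadcasting on trees and the Ising model. *Ann. Appl. Probab.* 10 (2000).
16. G. Valiant. Finding correlations in subquadratic time, with applications to learning parities and the closest pair problem. *J. ACM* 62 (2015).
17. G. Bresler, F. Koehler, A. Moitra and E. Mossel. Learning restricted Boltzmann machines via influence maximization. arXiv:1805.10262.
18. L. Devroye. A note on the height of binary search trees. *J. ACM* 33 (1986).
19. G. L. Nemhauser, L. A. Wolsey and M. L. Fisher. An analysis of approximations for maximizing submodular set functions I. *Math. Program.* 14 (1978).
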